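\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand\E{{\mathcal{E}}}
\newcommand\Cb{\overline{C}_c}
\newcommand\supp{\operatorname{supp}}
\newcommand\eps{\varepsilon}
\newcommand\op{\mathrm{op}}

\begin{document}
\title{Non-Hausdorff groupoids, Markov operators and $C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tu's theorem that a locally proper generalized morphism between locally compact, possibly non-Hausdorff groupoids induces a correspondence between their reduced $C^*$-algebras, and a $KK$-element when the morphism is proper. The Hilbert module is generated by bump functions divided by square roots of orbit integrals. Its scalar products are reached by iterating a Markov operator, so that no auxiliary space of limit sets is needed.
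\end{abstract}
\subjclass[2020]{22A22 (Primary); 46L08, 46L80 (Secondary)}
\keywords{groupoid, proper action, $C^*$-correspondence, Markov operator}
\maketitle

\section*{Introduction}
Let $G$ and $H$ be locally compact groupoids with Haar systems and Hausdorff unit spaces. Tu proved in \cite[Theorem 7.8]{tu} that a locally proper generalized morphism $Z$ from $G$ to $H$ gives a $C^*$-correspondence from $C^*_r(H)$ to $C^*_r(G)$, and that $C^*_r(H)$ acts by compact operators if $Z$ is proper. For Hausdorff groupoids this is due to Macho Stadler and O'uchi \cite{mo}, and the module is a completion of $C_c(Z)$. In general $C_c(Z)$ cannot be used, because the scalar product of two of its elements may fall outside $C^*_r(G)$.

Tu corrects this with a Hausdorff space whose points are limit sets of filters. He characterizes $C_c$ by limits in that space, studies the finite groups $S$ which arise as limit sets of units, and builds functions that jump by prescribed powers of $\#S$ by descending induction on $\#S$. We show that all of this can be avoided. The module is the completion of the space of functions
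$$\frac{u}{\sqrt{[\phi]}},\qquad\mbox{where}\quad
[\phi](z)=\int\phi(g^{-1}z)\,d\lambda^{\rho(z)}(g)$$
and $u$, $\phi$ are sums of bump functions on $Z$. The denominator is discontinuous, but we never have to locate or measure its jumps.
\par\medskip

Section~\ref{sec:prelim} fixes notation and collects standard facts on $C_c$ and on integration.

Section~\ref{sec:cutoff} contains the main point: $u(z)v(g^{-1}z)/[\phi](z)$ is a uniform limit of elements of $C_c(G\ltimes Z)$. Indeed, a suitable Markov operator preserves $C_c$, and its powers converge to the mean on each fibre. The convergence is Doeblin's classical estimate \cite{doe}. Averaging projections are familiar as limits of Markov operators in the theory of property (T) \cite{dn}; see \cite[Example 7.3]{dw} for the projection of a compact Hausdorff \'etale groupoid, and \cite{bk} for Markov chains on groupoids. The quotient $\phi/[\phi]$ is the usual cutoff function of the Hausdorff theory. What appears to be new is the use of these ideas to deal with non-Hausdorffness.

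In Section~\ref{sec:corr} we deduce Tu's theorem, and its corollary on Morita equivalence. The formulas for the module are those of \cite{mrw,mo,tu}. Positivity is read off from the regular representations, as in \cite{tu} (compare \cite{sw}), and the proof of compactness follows the plan of Tu's, without its covering lemmas. No result of \cite{tu} is used, and no countability assumption is made.

In Section~\ref{sec:compare}, which is not part of the proof, we check that the correspondence obtained is exactly Tu's.
\par\medskip

We know of no earlier proof of the full statement other than the original one. The equivalence theorem of Renault \cite{ren,mw} allows non-Hausdorff groupoids, but both actions are then free and the difficulty above does not occur. Holkar's topological correspondences \cite{hol1,hol2} concern full $C^*$-algebras, and his compactness theorem requires $Z$ to be Hausdorff.

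\section{Preliminaries}\label{sec:prelim}
\subsection{Spaces of functions}
\emph{Compact} means quasi-compact and Hausdorff. Our spaces are locally compact, in the sense that each point has a compact neighborhood; they need not be Hausdorff.

A function on $X$ is \emph{elementary} if it is the extension by zero of some $f\in C_c(V)$, with $V\subset X$ open and Hausdorff. Its support is always taken in $V$. We write $C_c(X)$ for the linear span of the elementary functions, and $C_c^+(X)$ for the set of finite sums of nonnegative elementary functions. All these functions are bounded and Borel.

We say that $f_n\to f$ \emph{inductively} if the convergence is uniform and all the $f_n$ vanish outside one quasi-compact set. Let $\Cb(X)$ be the space of limits, in this sense, of sequences in $C_c(X)$. Clearly $\Cb(X)=C_c(X)$ when $X$ is Hausdorff. (This holds for every $X$ by \cite[Corollary 4.2]{tu}, but we do not need it.)

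We shall use the following facts, in which $X\times_TY$ is a fibre product over a Hausdorff space $T$, hence a closed subspace of $X\times Y$.
\begin{itemize}
\item[(C1)] If $U\subset X$ is open, then $C_c(U)\subset C_c(X)$, and $C_c(U)$ contains the elementary functions with support in $U$. If $(U_i)$ is an open cover of $X$, then $C_c(X)=\sum_iC_c(U_i)$.
\item[(C2)] Multiplication by a continuous function and restriction to a closed subspace preserve elementary functions. If $u$ and $v$ are elementary on $X$ and $Y$, then $u\otimes v$ is elementary on $X\times_TY$.
\item[(C3)] If $K\subset X$ is quasi-compact, some $f\in C_c^+(X)$ is $\ge1$ on $K$.
\item[(C4)] Each element of $C_c(X\times_TY)$ can be approximated inductively by finite sums of functions $u\otimes v$ with $u\in C_c(X)$, $v\in C_c(Y)$.
\end{itemize}
For the last part of (C1), take a partition of unity on the support of an elementary function. Facts (C2) and (C3) are immediate. By (C1), fact (C4) reduces to Hausdorff $X$ and $Y$, where it follows from the theorems of Tietze and Stone--Weierstrass.

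\subsection{Systems of measures}
Let $q\colon X\to T$ be continuous, with $T$ and the fibres of $q$ Hausdorff. A \emph{continuous system} along $q$ is a family of positive Radon measures $\mu^t$ on $q^{-1}(t)$ such that $\mu(f)\colon t\mapsto\int f\,d\mu^t$ lies in $C_c(T)$ for all $f\in C_c(X)$. The next lemma is standard (cf.\ \cite[Lemme 1.2]{ren}, \cite[Lemma 4.8]{tu}).

\begin{lem}\label{lem:int}
Let $\mu$ be a continuous system along $q$, and let $p\colon Y\to T$ be continuous. The formula $\mu(F)(y)=\int F(y,x)\,d\mu^{p(y)}(x)$ maps $C_c(Y\times_TX)$ to $C_c(Y)$, and $\Cb(Y\times_TX)$ to $\Cb(Y)$.
\end{lem}

\begin{proof}
If $F$ vanishes outside a product $K'\times K$ of quasi-compact sets and $f$ is as in (C3), then $|\mu(F)|\le\|F\|_\infty\|\mu(f)\|_\infty1_{K'}$. Thus $\mu$ preserves inductive convergence, and it is enough to prove the first assertion. By (C1) we may take $Y$ Hausdorff. Now $\mu(v\otimes u)=v\cdot(\mu(u)\circ p)\in C_c(Y)$, and (C4) concludes.
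\end{proof}

We use Fubini's theorem only for Radon measures and bounded Borel functions vanishing off a compact set. It needs no countability hypothesis in that case \cite[\S7.4]{fol}.

\subsection{Groupoids and proper actions}
The letters $G$, $H$, $\Gamma$ denote locally compact groupoids with Hausdorff unit space and with a Haar system $\lambda$, that is, a left invariant continuous system along $r$ whose measures have full support. We put $G^x=r^{-1}(x)$ and $G^A_B=r^{-1}(A)\cap s^{-1}(B)$. The fibres $G^x$ are Hausdorff, $r$ is open, and $C_c(G)$ is a $*$-algebra for
$$(a*a')(g)=\int a(g')a'(g'^{-1}g)\,d\lambda^{r(g)}(g'),\qquad a^*(g)=\overline{a(g^{-1})};$$
see \cite{ks,pat}. Let $R_x(a)$ be the operator on $L^2(G^x,\lambda^x)$ with kernel $a(g^{-1}g')$, and let $R=\bigoplus_xR_x$. Then $C^*_r(G)$ is the completion of $C_c(G)$ for the norm $\|R(a)\|$. By (C3) and Schur's test, $\|R(a)\|\le C_K\|a\|_\infty$ for all bounded Borel $a$ vanishing off a quasi-compact set $K$. Hence each $a\in\Cb(G)$ defines an element of $C^*_r(G)$, and $R_x(a)$ is given by the same kernel formula.

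A continuous map is \emph{proper} if its product with the identity of any topological space is closed. By \cite[I.10]{bou}, closed embeddings are proper, and properness is preserved by composition, by products with an identity map and by restriction over a subspace of the target. Moreover, inverse images of quasi-compact sets under proper maps are quasi-compact.

If $G$ acts on the left on $Y$ with momentum map $p$, let $G\ltimes Y=G\times_{r,p}Y$ be the groupoid in which $(g,y)$ has range $y$ and source $g^{-1}y$. A groupoid is \emph{proper} if $(r,s)$ is a proper map, and the action is proper if $G\ltimes Y$ is. Right actions are treated symmetrically.

\section{Orbit integrals and cutoff functions}\label{sec:cutoff}
A quotient of functions is understood to be zero wherever its numerator is zero.

\subsection{A Markov operator}
\begin{lem}\label{lem:markov}
Let $\Gamma$ be a proper groupoid with Haar system and Hausdorff unit space $X$. Let $\phi,u,v\in C_c(X)$ with $\phi\ge0$, and assume that $h(x)=\int\phi\circ s\,d\lambda^x$ is positive on $\supp u$. Then the function
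$$F(\gamma)=\frac{u(r(\gamma))\,v(s(\gamma))}{h(r(\gamma))}$$
belongs to $\Cb(\Gamma)$.
\end{lem}

\begin{proof}
Let $K$ be the union of the three supports. The measure $\mu^x=(\phi\circ s)\lambda^x$ is carried by the compact set $\Gamma^x_K$ and has mass $h(x)$. Since $\Gamma_K^K$ is quasi-compact, there is $k=k^*\in C_c^+(\Gamma)$ with $k\ge\eps>0$ on $\Gamma^K_K$. The function $m(x)=\int k\,d\mu^x$ lies in $C_c(X)$ by (C2). After scaling $k$ and $\eps$, we may assume $m\le1$. On $K$ we have
$$\eps h\le m\le\|k\|_\infty h.$$
So the continuous function $m$ is positive on $\supp u$, and therefore $h\ge\delta$ on $\supp u$ for some $\delta>0$.

For a bounded Borel function $f$ on $\Gamma^x$, put
$$(Pf)(\gamma)=\bigl(1-m(s(\gamma))\bigr)f(\gamma)+\int k(\gamma^{-1}\gamma')f(\gamma')\,d\mu^x(\gamma').$$
Left invariance gives $\int k(\gamma^{-1}\gamma')\,d\mu^x(\gamma')=m(s(\gamma))$. Hence $P1=1$ and, $k$ being symmetric, $\int Pf\,d\mu^x=\int f\,d\mu^x$. If this last integral is zero, we may replace $k$ by $k-\eps$ in the formula for $Pf$. As $k(\gamma^{-1}\gamma')\ge\eps$ for $\gamma,\gamma'\in\Gamma^x_K$, we obtain
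\begin{equation}\label{eq:doeblin}
\sup_{\Gamma^x_K}|Pf|\le(1-\eps h(x))\sup_{\Gamma^x_K}|f|
\qquad\mbox{whenever }\int f\,d\mu^x=0.
\end{equation}

Start from $f_0=((u/m)\circ r)\,k\in C_c(\Gamma)$ and apply $P$ on all the fibres:
$$f_{n+1}=Pf_n=(1-m\circ s)f_n+\bigl((\phi\circ s)f_n\bigr)*k .$$
This formula shows that every $f_n$ is in $C_c(\Gamma)$. If $u(x)=0$, then $f_n=0$ on $\Gamma^x$. If $u(x)\ne0$, then $f_0$ has mean value $u(x)/h(x)$ with respect to $\mu^x$, and iterating \eqref{eq:doeblin} gives
$$\sup_{\Gamma^x_K}\Bigl|f_n-\frac{u(x)}{h(x)}\Bigr|\le2\|f_0\|_\infty(1-\eps\delta)^n.$$
Thus $(v\circ s)f_n\to F$ uniformly on $\Gamma$. These functions belong to $C_c(\Gamma)$ and vanish outside $\Gamma^K_K$.
\end{proof}

\subsection{Division by an orbit integral}
Let $G$ act properly on $Y$, with momentum map $p$. For $\phi\in C_c^+(Y)$, set
$$[\phi](y)=\int\phi(g^{-1}y)\,d\lambda^{p(y)}(g),\qquad Y_\phi=\{y\in Y\mid[\phi](y)>0\}.$$
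The function $[\phi]$ is finite by properness, and it is $G$-invariant. Since the Haar system has full support, $Y_\phi$ is the saturation of the open set $\{\phi>0\}$. It is open because $r$ is open. Note that $Y_{\phi+\psi}=Y_\phi\cup Y_\psi$, and that by (C3) each quasi-compact set lies in some $Y_\phi$.

\begin{prop}\label{prop:key}
Let $\phi\in C_c^+(Y)$, let $U\subset Y_\phi$ and $V\subset Y$ be open, and let $u\in C_c(U)$, $v\in C_c(V)$. Then
$$(g,y)\mapsto\frac{u(y)\,v(g^{-1}y)}{[\phi](y)}$$
belongs to $\Cb\bigl((G\ltimes Y)^U_V\bigr)$, and hence to $\Cb(G\ltimes Y)$.
\end{prop}

\begin{proof}
By linearity, assume that $V_1=U$ and $V_2=V$ are Hausdorff. Write $\phi=\phi_3+\dots+\phi_n$, with $0\le\phi_i\in C_c(V_i)$ and $V_i$ open Hausdorff. Consider the groupoid
$$\Gamma=\coprod_{i,j}(G\ltimes Y)^{V_i}_{V_j}$$
over the Hausdorff space $X=\coprod_iV_i$. It is proper, as one sees over each $V_i\times V_j$. The restrictions of the measures $\lambda^{p(y)}$ to the pieces of $\Gamma$ form a Haar system, which is continuous by Lemma~\ref{lem:int}. Regard $u$, $v$ and the $\phi_i$ as functions on $X$, each carried by its own summand. Apply Lemma~\ref{lem:markov} to $\sum\phi_i$, $u$ and $v$. The function $h$ is then $[\phi]$, and restricting to the piece $(i,j)=(1,2)$ gives the result.
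\end{proof}

\begin{coro}\label{cor:ratio}
For $\phi,\psi\in C_c^+(Y)$, the function $[\psi]/[\phi]$ is continuous on $Y_\phi$.
\end{coro}

\begin{proof}
In Proposition~\ref{prop:key}, take $U$ Hausdorff, $V=Y$ and $v=\psi$, and integrate over $g$. By Lemma~\ref{lem:int}, $u\,[\psi]/[\phi]\in\Cb(U)=C_c(U)$ for every $u\in C_c(U)$.
\end{proof}

\begin{example}
Let $G$ be the interval $[0,1]$ with its origin doubled, viewed as an \'etale group bundle with fibre $\{e,\tau\}$ over $0$ and trivial fibres elsewhere. Let $Y=G^{(0)}$. Every $a\in C_c(G)$, and hence every $a\in C^*_r(G)$, satisfies $\lim_{t\to0^+}a(t)=a(e)+a(\tau)$. So the constant function $1$ is not in $C^*_r(G)$, and the denominator in Proposition~\ref{prop:key} cannot be omitted. For $\phi=u=v=1$, we find $[\phi](0)=2$ and $[\phi](t)=1$ for $t>0$. The proposition then yields the projection which equals $1/2$ at $e$ and $\tau$, and $1$ elsewhere.
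\end{example}

\section{The correspondence of a generalized morphism}\label{sec:corr}
\subsection{Generalized morphisms}
\begin{defi}
A \emph{generalized morphism} from $G$ to $H$ is a locally compact space $Z$ carrying commuting actions of $G$ on the left and $H$ on the right, with momentum maps $\rho$ and $\sigma$, such that $H$ acts freely and properly and $\rho$ induces a homeomorphism $Z/H\to G^{(0)}$. It is \emph{locally proper} if $G$ acts properly. It is \emph{proper} if, in addition, $G\backslash\sigma^{-1}(K)$ is quasi-compact for every compact $K\subset H^{(0)}$.
\end{defi}

Write $Z\times_\rho Z$ and $Z\times_\sigma Z$ for the fibre squares of $\rho$ and $\sigma$. In \cite[Section 7]{tu}, they replace $Z\times Z$ as targets in the definition of properness of the two actions. This makes no difference here, since they are closed in $Z\times Z$.

The map $(z,\gamma)\mapsto(z,z\gamma)$ is a closed continuous bijection, hence a homeomorphism
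\begin{equation}\label{eq:principal}
Z\times_{\sigma,r}H\simeq Z\times_\rho Z,
\end{equation}
and we identify these two spaces. In particular, for $z\in Z^x=\rho^{-1}(x)$, the map $\gamma\mapsto z\gamma$ is a homeomorphism from $H^{\sigma(z)}$ onto $Z^x$. Let $\nu^x$ be the image of $\lambda^{\sigma(z)}$. It does not depend on $z$, by left invariance, and $g\nu^{s(g)}=\nu^{r(g)}$ because the actions commute.

The system $\nu$ is continuous. Indeed, let $u\in C_c(Z)$ and $v\in C_c(V)$, with $V\subset Z$ open Hausdorff. Then $v\otimes u\in C_c(V\times_{\sigma,r}H)$ by \eqref{eq:principal}, so $v\cdot(\nu(u)\circ\rho)\in C_c(V)$ by Lemma~\ref{lem:int}. Thus $\nu(u)\circ\rho$ is continuous. As $\rho$ is a quotient map, $\nu(u)$ is continuous, and it clearly has compact support.

\subsection{Construction of the correspondence}
Define orbit integrals on $Z$ by means of the action of $G$, and put
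$$\E^0_Z=\bigl\{u/\sqrt{[\phi]}\;\big|\;\phi\in C_c^+(Z),\ u\in C_c(Z_\phi)\bigr\}.$$
For $\xi,\eta\in\E_Z^0$, $a\in C_c(G)$ and $b\in C_c(H)$, let
\begin{align}
\langle\xi,\eta\rangle(g)&=\int\overline{\xi(z)}\,\eta(g^{-1}z)\,d\nu^{r(g)}(z),\label{eq:scalar}\\
(\xi a)(z)&=\int\xi(g^{-1}z)\,a(g^{-1})\,d\lambda^{\rho(z)}(g),\label{eq:right}\\
(b\xi)(z)&=\int b(\gamma)\,\xi(z\gamma)\,d\lambda^{\sigma(z)}(\gamma).\label{eq:left}
\end{align}

\begin{theo}[Tu]\label{thm:main}
Let $G$ and $H$ be locally compact groupoids with Haar systems and Hausdorff unit spaces, and let $Z$ be a locally proper generalized morphism from $G$ to $H$. With the operations \eqref{eq:scalar} and \eqref{eq:right}, $\E^0_Z$ completes to a Hilbert $C^*_r(G)$-module $\E_Z$, and \eqref{eq:left} extends to a $*$-morphism $\pi\colon C^*_r(H)\to\mathcal{L}(\E_Z)$. If $Z$ is proper, then $\pi$ takes its values in $\mathcal{K}(\E_Z)$, so that $(\E_Z,\pi,0)$ defines an element of $KK(C^*_r(H),C^*_r(G))$.
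\end{theo}

\begin{coro}\label{cor:morita}
If two such groupoids $G$ and $H$ are Morita equivalent, then so are $C^*_r(G)$ and $C^*_r(H)$.
\end{coro}

To prove the theorem, we need to know how $[\phi]$ varies under the action of $H$.

\begin{lem}\label{lem:Delta}
For $\phi\in C_c^+(Z)$, the function $\Delta(z,z')=\sqrt{[\phi](z)/[\phi](z')}$ is continuous on $Z_\phi\times_\rho Z_\phi$.
\end{lem}

\begin{proof}
We work near a point $(z_0,z_0\gamma_0)$. Choose an open Hausdorff set $W\ni\gamma_0$ and $0\le\beta\in C_c(W)$ with $\beta(\gamma_0)>0$. Let $G$ act on $Y=Z\times_{\sigma,r}W$ through the first factor. The map $G\ltimes Y\to Y\times_WY$ is obtained from $G\ltimes Z\to Z\times Z$ by taking the product with $\mathrm{Id}_W$ and restricting over a subspace. Since $Y\times_WY$ is closed in $Y\times Y$, the action on $Y$ is proper.

The functions $\phi_1(z,\gamma)=\phi(z)\beta(\gamma)$ and $\phi_2(z,\gamma)=\phi(z\gamma)\beta(\gamma)$ are in $C_c^+(Y)$ by (C2); for the second, use the homeomorphism $(z,\gamma)\mapsto(z\gamma,\gamma)$ from $Y$ onto $Z\times_{\sigma,s}W$. Near $(z_0,\gamma_0)$ we have $\Delta^2=[\phi_1]/[\phi_2]$, so Corollary~\ref{cor:ratio} applies.
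\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The operations.}
If $Z_\phi\subset Z_\psi$ and $u\in C_c(Z_\phi)$, then
$$u/\sqrt{[\phi]}=u'/\sqrt{[\psi]},\qquad u'=u\sqrt{[\psi]/[\phi]}.$$
By Corollary~\ref{cor:ratio}, $u'\in C_c(Z_\phi)$, and if $u$ is elementary then $u'$ is elementary with the same support. We are thus free to enlarge $\phi$. In particular, any two elements of $\E^0_Z$ can be written with a common denominator, $\xi=u/\sqrt{[\phi]}$ and $\eta=v/\sqrt{[\phi]}$, so $\E^0_Z$ is a vector space.

Since $[\phi]$ is invariant, $\overline{\xi(z)}\eta(g^{-1}z)=\overline{u(z)}v(g^{-1}z)/[\phi](z)$. This function of $(g,z)$ is in $\Cb(G\ltimes Z)$ by Proposition~\ref{prop:key}. Hence $\langle\xi,\eta\rangle\in\Cb(G)$ by Lemma~\ref{lem:int}, and so it defines an element of $C^*_r(G)$. Taking $\eta=\xi$ and $g=\rho(z)$, we also see that $\xi$ is bounded.

The function $a(g^{-1})u(g^{-1}z)$ is the composition of $a\otimes u$ with the inversion of $G\ltimes Z_\phi$. By Lemma~\ref{lem:int}, its integral $ua$ lies in $C_c(Z_\phi)$. Thus $\xi a=(ua)/\sqrt{[\phi]}\in\E^0_Z$.

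To see that $b\xi\in\E^0_Z$, assume that $b$ and $u$ are elementary, and enlarge $\phi$ so that $Z_\phi$ contains the quasi-compact set $(\supp u)(\supp b)^{-1}$. Then $F(z,z\gamma)=b(\gamma)u(z\gamma)$ is elementary, with support in $Z_\phi\times_\rho Z_\phi$. We have $b\xi=\nu(\Delta F)/\sqrt{[\phi]}$, and $\nu(\Delta F)\in C_c(Z_\phi)$ by Lemmas~\ref{lem:Delta} and~\ref{lem:int}.
\par\medskip

\emph{The Hilbert module.}
For $x\in G^{(0)}$, let $L_x(b)$ be the operator on $L^2(Z^x,\nu^x)$ with kernel $(z,z\gamma)\mapsto b(\gamma)$. Under $Z^x\simeq H^{\sigma(z)}$, this is a regular representation of $H$. Therefore $L=\bigoplus_xL_x$ extends to a representation of $C^*_r(H)$.

For $\xi\in\E^0_Z$, define an integral operator from functions on $G^x$ to functions on $Z^x$ by
$$(T_\xi f)(z)=\int\xi(g^{-1}z)f(g)\,d\lambda^x(g).$$
Its kernel $u(g^{-1}z)/\sqrt{[\phi](z)}$ is bounded. It is Borel, since $[\phi]$ is continuous on $Z_\phi\cap Z^x$ by Lemma~\ref{lem:Delta}. As $G$ acts properly, it is also properly supported: when one variable stays in a compact set, the kernel vanishes unless the other lies in some compact set. The kernels of $R_x(a)$ for $a\in\Cb(G)$, and of $L_x(b)$, have the same three properties. All these operators and their formal adjoints therefore act on bounded Borel functions with compact support, and are composed by composing their kernels. The invariance of $\nu$ and $\lambda$ gives
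\begin{align*}
\int\overline{\xi(g^{-1}z)}\,\eta(g'^{-1}z)\,d\nu^x(z)&=\langle\xi,\eta\rangle(g^{-1}g'),\\
\int\xi(g^{-1}z)\,a(g^{-1}g')\,d\lambda^x(g)&=(\xi a)(g'^{-1}z),\\
\int b(\gamma)\,\xi(g^{-1}z\gamma)\,d\lambda^{\sigma(z)}(\gamma)&=(b\xi)(g^{-1}z).
\end{align*}
By the first identity, $\|T_\xi f\|^2=\langle f,R_x(\langle\xi,\xi\rangle)f\rangle$, so $T_\xi$ is bounded on $L^2$, uniformly in $x$. From now on $T_\xi$ denotes the direct sum over all $x$. The three identities read
\begin{equation}\label{eq:ops}
T_\xi^*T_\eta=R(\langle\xi,\eta\rangle),\qquad T_\xi R(a)=T_{\xi a},\qquad L(b)T_\xi=T_{b\xi}.
\end{equation}

Let $\E_Z$ be the norm closure of $\{T_\xi\mid\xi\in\E^0_Z\}$, and identify $C^*_r(G)$ with its image under $R$. By \eqref{eq:ops},
$$\E_Z^*\E_Z\subset C^*_r(G),\qquad\E_Z\,C^*_r(G)\subset\E_Z,\qquad L(C^*_r(H))\,\E_Z\subset\E_Z.$$
So $\E_Z$ is a Hilbert $C^*_r(G)$-module for $\langle S,T\rangle=S^*T$, and it is the completion of $\E^0_Z$ for the scalar product \eqref{eq:scalar}. For $b\in C^*_r(H)$, the map $\pi(b)\colon T\mapsto L(b)T$ has adjoint $\pi(b^*)$. This is the required $*$-morphism.
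\par\medskip

\emph{Compactness.}
Assume that $Z$ is proper. The rank one operators of $\E_Z$ include left multiplication by $T_\xi T_\eta^*$, so it suffices to prove that
\begin{equation}\label{eq:compact}
L(b)\in\overline{\operatorname{span}}\,\{T_\xi T_\eta^*\mid\xi,\eta\in\E^0_Z\}
\end{equation}
for elementary $b$. Let $K=r(\supp b)\cup s(\supp b)$. The sets $Z_\phi$ form a directed cover of $Z$ by invariant open sets, and $G\backslash\sigma^{-1}(K)$ is quasi-compact. We can thus fix $\phi$ with $\sigma^{-1}(K)\subset Z_\phi$. For $F\in C_c(Z_\phi\times_\rho Z_\phi)$, define a kernel on each $Z^x\times Z^x$ by
$$\kappa_F(z,z')=\frac{1}{\sqrt{[\phi](z)\,[\phi](z')}}\int F(g^{-1}z,g^{-1}z')\,d\lambda^x(g).$$
If $\xi=u/\sqrt{[\phi]}$ and $\eta=v/\sqrt{[\phi]}$, then $\kappa_{u\otimes\bar v}$ is the kernel of $T_\xi T_\eta^*$. Now take
$$F(z,z\gamma)=\phi(z)\,b(\gamma)/\Delta(z,z\gamma).$$
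Both $z$ and $z\gamma$ lie in $Z_\phi$ whenever $\gamma\in\supp b$, so $F\in C_c(Z_\phi\times_\rho Z_\phi)$ by (C1), (C2) and Lemma~\ref{lem:Delta}. Moreover,
$$\kappa_F(z,z\gamma)=\frac{b(\gamma)}{[\phi](z)}\int\phi(g^{-1}z)\,d\lambda^x(g)=b(\gamma),$$
which is the kernel of $L(b)$.

By (C4) and (C3), there are finite sums $F_n$ of functions $u\otimes\bar v$ with $u,v\in C_c(Z_\phi)$, a function $w\in C_c^+(Z_\phi)$ and numbers $\eps_n\to0$ such that $|F-F_n|\le\eps_n\,w\otimes w$. Then $|\kappa_F-\kappa_{F_n}|\le\eps_n\kappa_{w\otimes w}$. Hence the operator with kernel $\kappa_F-\kappa_{F_n}$ has norm at most $\eps_n\|T_\omega T_\omega^*\|$, where $\omega=w/\sqrt{[\phi]}$. This proves \eqref{eq:compact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:morita}]
A Morita equivalence is a generalized morphism $Z$ from $G$ to $H$ such that $Z^\op$, the same space with the actions $\gamma\cdot z\cdot g=g^{-1}z\gamma^{-1}$, is a generalized morphism from $H$ to $G$. Both are then proper. The continuity of the system $\nu$ of $Z^\op$ shows that every $[\phi]$ is continuous. So $\E^0_Z=C_c(Z)$, and likewise $\E^0_{Z^\op}=C_c(Z)$.

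Comparing kernels, we find $T_\xi T_\eta^*=L(\langle\bar\xi,\bar\eta\rangle_{Z^\op})$. Together with \eqref{eq:compact}, this gives $L(C^*_r(H))=\overline{\operatorname{span}}\,\E_Z\E_Z^*\simeq\mathcal{K}(\E_Z)$. Since $\sigma$ is onto, $L$ is faithful. It follows that $\pi$ is an isomorphism onto $\mathcal{K}(\E_Z)$, and that $\E_{Z^\op}$ is full. By symmetry $\E_Z$ is full, so it is an imprimitivity bimodule.
\end{proof}

\begin{rem}
As in \cite{tu}, Kasparov modules are not required here to be countably generated. If $C^*_r(H)$ is $\sigma$-unital and $Z$ is proper, one obtains a countably generated one by restricting $\pi$ to the closed span of $\pi(C^*_r(H))\E_Z$.
\end{rem}

\section{Comparison with Tu's module}\label{sec:compare}
Let us recall Tu's definition. For $V\subset Z$ open Hausdorff, let $\Gamma_V=(G\ltimes Z)^V_V$. Tu constructs a locally compact Hausdorff space $V'$ with the following properties \cite[Sections 3, 5.1 and 7.4]{tu}.
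\begin{itemize}
\item[(a)] The points of $V'$ are finite subgroups of $\Gamma_V$. The trivial subgroups form a dense subset, identified as a set with $V$.
\item[(b)] The map $q\colon V'\to V$ sending a subgroup to its unit is continuous and proper.
\item[(c)] A net in $V$ which tends to $S$ in $V'$ is eventually in each open subset of $\Gamma_V$ meeting $S$, and eventually outside each quasi-compact subset disjoint from $S$.
\end{itemize}
Let $\mathcal{T}_V$ be the space of functions $\xi$ on $V$ such that $\tilde\xi(S)=\sqrt{\#S}\,\xi(q(S))$ belongs to $C_c(V')$. Tu's module is the completion of $\mathcal{T}=\sum_i\mathcal{T}_{V_i}$ for the operations \eqref{eq:scalar}--\eqref{eq:left}. Here $(V_i)$ is a cover of $Z$ by Hausdorff open sets, and $\mathcal{T}$ does not depend on the cover \cite[Lemma 7.11]{tu}.

\begin{prop}
As spaces of functions on $Z$, $\mathcal{T}=\E^0_Z$. Thus the correspondence of Theorem~\ref{thm:main} is that of \cite[Theorem 7.8]{tu}.
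\end{prop}

\begin{proof}
By (C1), it suffices to show that $\mathcal{T}_V=[\phi]^{-1/2}C_c(V)$ whenever $V\subset Z_\phi$. Let $(z_i)$ be a net in $V$ tending to $S\in V'$. By (c), we have $f(z_i)\to\sum_{\gamma\in S}f(\gamma)$ for every elementary function $f$ on $\Gamma_V$. Since $S$ is finite, this extends to all $f\in\Cb(\Gamma_V)$. Apply it to the function of Proposition~\ref{prop:key}, with $u=v\in C_c(V)$ equal to $1$ near $q(S)$. We get
$$\frac1{[\phi](z_i)}\longrightarrow d(S):=\frac{\#S}{[\phi](q(S))}.$$
So the positive function $d$ is, at each point of $V'$, the limit of its restriction to the dense subset $V$. It is therefore continuous \cite[I.8.5]{bou}. For any function $u$ on $V$ and $\xi=u/\sqrt{[\phi]}$, we have $\tilde\xi=\sqrt d\cdot(u\circ q)$. As $q$ is a proper surjection, $\tilde\xi\in C_c(V')$ if and only if $u\in C_c(V)$.
\end{proof}

\end{document}
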